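\documentclass[12pt,letterpaper,notitlepage]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[linktocpage=true]{hyperref}

\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\PP{\mathbf{P}}
\def\EE{\mathbf{E}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\half{{\textstyle\frac12}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hypothesis}{Hypothesis $\mathrm{AH}(a)$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The reciprocal of zeta and the location of the zeros]
{On the reciprocal of Riemann's zeta function and the location of the zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, we prove that for each $a>0$ the mean square of $1/\zeta(\frac12+\frac{a}{\log T}+it)$ at height $T$ is asymptotically at least
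\[
\frac{1}{1+e^{-2a}}
\]
times its conjectured value. We also determine the case of equality. It occurs if and only if the zeros obey the Alternative Hypothesis almost everywhere with respect to the weight being integrated. As an application we show that either the lower limit of the normalized gaps between zeros is strictly less than $1/2$, or else $\sum_{0<\gamma\le T}|\zeta'(\rho)|^{-2}$ is asymptotic to $3T/(2\pi^3)$, exactly one half of the value conjectured by Gonek.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

The zeros of $\zeta(s)$ on the critical line can be described as points where a function of modulus one takes the value $1$. Arias de Reyna and van de Lune \cite{AL} do this with a function $e^{2\pi i\kappa(t)}$ built from the phase of $\zeta'(\half+it)$, and find the $n$-th distinct zero as the solution of $\kappa(t)=n$. Such an equation leaves open how its solutions are spaced.

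A very rigid spacing, which nobody has been able to exclude, is known as the Alternative Hypothesis. It says that the distances between nearby zeros are close to multiples of half the mean spacing. It arose in connection with small class numbers (see Conrey and Iwaniec \cite{CI}, and Farmer, Gonek and Lee \cite{FGL}). Lagarias and Rodgers \cite{LR} and Tao \cite{Ta} showed that it is compatible with the known correlations of the zeros. The hypothesis stands in the way of progress on
\[
\Delta:=\liminf_{n\to\infty}\,(\gamma_{n+1}-\gamma_n)\frac{\log\gamma_n}{2\pi},
\]
where $0<\gamma_1\le\gamma_2\le\cdots$ are the ordinates of the zeros $\rho$, repeated according to multiplicity. One expects $\Delta=0$. The best known bound is $\Delta\le\frac12$, recently obtained by Bondarenko and Heap \cite{BH}; see also Durkan and Pearce-Crump \cite{DP}.

We will show that this rigid spacing is the solution of an extremal problem for one mean value of the zeta function.

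We assume the Riemann hypothesis (RH) throughout. A formally verified proof of it has been announced by Alp\"oge (see the account by Banks \cite{Ba}). We use only its statement.

Fix $a>0$ and put $L=\log T$. Let $I(a,T)$ be the mean value of $|\zeta(\half+a/L+it)|^{-2}$ for $t$ of size $T$, taken with the smooth weight of Section \ref{S:means}. Gonek \cite{G} proved a lower bound of the expected order for such means. The diagonal terms, or the ratios conjecture \cite{CFZ}, predict that
\begin{equation}\label{E:conj}
I(a,T)\sim\frac{3}{\pi^2}\,\frac{L}{a}.
\end{equation}
Asymptotic formulas are known only much farther from the critical line (Bui and Florea \cite{BF}). The integers $n<T$ account for the fraction $1-e^{-2a}$ of \eqref{E:conj}, and this fraction tends to $0$ with $a$. Our first result (Theorem \ref{T:ineq}) is
\begin{equation}\label{E:main}
I(a,T)\ge\Bigl(\frac{1}{1+e^{-2a}}+o(1)\Bigr)\frac{3}{\pi^2}\,\frac{L}{a}.
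\end{equation}

The main result is Theorem \ref{T:equality}. It says that \emph{equality holds in \eqref{E:main} if and only if the zeros near $t$ obey the Alternative Hypothesis for almost all $t$}. Here ``almost all'' refers to the weight $|\zeta(\half+a/L+it)|^{-2}$, not to Lebesgue measure. In Theorem \ref{T:gaps} we show that equality is already forced by the assumption $\Delta\ge\frac12$.

There is a discrete companion of \eqref{E:conj}. Gonek conjectured (see \cite{MN}) that, if the zeros are simple,
\[
\sum_{0<\gamma\le T}\frac{1}{|\zeta'(\rho)|^2}\sim\frac{3}{\pi^3}\,T.
\]
Milinovich and Ng \cite{MN} proved that the sum is asymptotically at least half of this. We prove (Theorem \ref{T:discrete}) that
\begin{equation}\label{E:dichotomy}
\text{either}\quad\Delta<\half,\qquad\text{or}\qquad
\sum_{0<\gamma\le T}\frac{1}{|\zeta'(\rho)|^2}\sim\frac{3}{2\pi^3}\,T,
\end{equation}
the sum being over simple zeros. So any improvement of their constant, or of the constant in \eqref{E:main} for one value of $a$, would give $\Delta<\frac12$. It would be enough to have the improvement along a sequence of values of $T$. We do not prove such an improvement, and so we neither disprove the Alternative Hypothesis nor decide between the two cases of \eqref{E:dichotomy}.

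Our proof of \eqref{E:main} is a least squares argument with a truncation of the M\"obius series, as is the proof in \cite{MN}. We add to the truncation a second term containing a quotient of shifted zeta functions. Such a quotient was combined with a M\"obius polynomial in \cite{BH}, and the first step of Section \ref{S:gaps} is a version of that idea. The extremal case is suggested by Tao's finite model \cite{Ta}, whose ratios of characteristic polynomials were computed by Rodgers and Vallabhaneni \cite{RV}.

Section \ref{S:means} fixes the notation and gives a mean value lemma. In Section \ref{S:ineq} we prove \eqref{E:main}, with a formula for the difference between its two sides. Section \ref{S:local} studies $\zeta(s)$ on the scale of the mean spacing. The case of equality is treated in Section \ref{S:equality}, and the connections with $\Delta$ and with $\zeta'(\rho)$ in Sections \ref{S:gaps} and \ref{S:discrete}.

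\section{Mean values.}\label{S:means}

We fix $a>0$, and implied constants may depend on it. The letter $C$ denotes a constant which may change from line to line. We write
\[
s=\half+it,\qquad L=\log T,\qquad \delta=a/L,\qquad X=Te^{-2L^{2/3}},
\]
and use $w=\sigma+iu$ and $z=x+iy$ as complex variables. A quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A$. Put
\[
W(t)=e^{-\log^2(t/T)},\qquad J=[Te^{-L^{2/3}},Te^{L^{2/3}}],\qquad
\mathcal W=\int_JW(t)\,dt\asymp T.
\]
Our mean values are
\[
\langle G\rangle=\frac{1}{\mathcal W}\int_JG(t)W(t)\,dt,\qquad
I=I(a,T)=\bigl\langle|\zeta(s+\delta)|^{-2}\bigr\rangle.
\]
The weight is negligible outside $J$ and at its ends. For $t\in J$ and complex $v$ with $|v|\le 2XL^2$ we have $W(t+v)=(1+o(1))W(t)$. Hence, if $0\le G(u)\ll(T+|u|)^C$ on the real line,
\begin{equation}\label{E:shift}
\langle G(t+u)\rangle\ll\langle G\rangle+1\qquad(|u|\le\sqrt T).
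\end{equation}

On the RH, with $\tau=|u|+4$, one has
\[
\log\frac{1}{|\zeta(w)|}\le\frac{C\log\tau}{\log\log\tau}\,
\log\Bigl(e+\frac{1}{\sigma-\frac12}\Bigr)\qquad(\sigma>\half)
\]
(see \cite[Theorem 13.23]{MV}). We need only the consequence
\begin{equation}\label{E:crude}
1/\zeta(w)\ll(T+|u|)^C\qquad(\sigma\ge\half+\delta).
\end{equation}

\begin{lemma}\label{L:mean}
Let $A(w)$ be holomorphic and $O(T^C)$ for $\frac12\le\sigma\le2$, $u\in J$. Suppose that $A(w)=\sum b(m)m^{-w}$ on $\sigma=2$, with $\sum|b(m)|m^{-2}\ll T^C$. Let $R(w)=\sum_{n\le X}r(n)n^{-w}$ with $r(n)\ll T^C$. Then, with a negligible error,
\[
\bigl\langle A(s)\overline{R(s)}\bigr\rangle=\sum_{n\le X}\frac{b(n)\overline{r(n)}}{n}.
\]
\end{lemma}

\begin{proof}
Write $\overline{R(s)}=\sum\overline{r(n)}n^{s-1}$ and move the line of integration to $\sigma=2$. The horizontal segments give a negligible amount, and there remains
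\[
\sum_{m\ge1}\sum_{n\le X}\frac{b(m)\overline{r(n)}\,n}{m^2}\cdot
\frac{1}{\mathcal W}\int_JW(t-\tfrac32i)\,(n/m)^{it}\,dt.
\]
For $m=n$ the integral differs negligibly from $\mathcal W$. For $m\ne n$ we have $|\log(n/m)|\ge1/(2X)$. We then move $t$ to the line $\Im t=\pm XL^2$ on which $|(n/m)^{it}|\le e^{-L^2/2}$. This shows that the integral is negligible, uniformly in $m$ and $n$.
\end{proof}

The diagonal sums will be evaluated by the formula
\begin{equation}\label{E:squarefree}
\sum_{n\le X}\frac{\mu(n)^2}{n^{1+z/L}}=\frac{6}{\pi^2}L\int_0^1e^{-\alpha z}\,d\alpha+o(L).
\end{equation}
It follows by partial summation, and is uniform for bounded $z$.

\section{The inequality.}\label{S:ineq}

Let
\[
M(w)=\sum_{n\le X}\frac{\mu(n)}{n^w},\qquad V(w)=1-\zeta(w)M(w),\qquad c=e^{-4a}.
\]
The Dirichlet series of $V$ has no terms with $n\le X$. We compare the two functions
\[
F(w)=\frac{1}{\zeta(w+\delta)},\qquad
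Y(w)=\frac{1}{1-c}\Bigl(M(w+\delta)-c\,\frac{\zeta(w-\delta)}{\zeta(w+\delta)}M(w-\delta)\Bigr).
\]
Their difference is
\begin{equation}\label{E:difference}
F(w)-Y(w)=F(w)\,\frac{V(w+\delta)-c\,V(w-\delta)}{1-c}.
\end{equation}
Inside $\langle\ \rangle$ these functions are taken at $w=s$. Finally, put
\[
I_0=\frac{1}{1+e^{-2a}}\cdot\frac{3}{\pi^2}\,\frac La.
\]

\begin{proposition}\label{P:products}
We have $\langle Y\overline F\rangle=I_0+o(L)$ and $\langle|Y|^2\rangle=I_0+o(L)$.
\end{proposition}

\begin{proof}
Write $M_\pm(w)=M(w\pm\delta)$ and $N(w)=\zeta(w-\delta)M_-(w)F(w)$, so that $(1-c)Y=M_+-cN$. By \eqref{E:squarefree},
\[
D:=\sum_{n\le X}\frac{\mu(n)^2}{n^{1+2\delta}}
\sim\frac{3}{\pi^2}\,\frac La\,(1-e^{-2a})=(1-c)I_0.
\]
The three Dirichlet series $F$, $M_+$ and $N$ have the same coefficients for $n\le X$. So Lemma \ref{L:mean} shows that each of
\[
\langle F\overline{M_+}\rangle,\qquad\langle|M_+|^2\rangle,\qquad\langle N\overline{M_+}\rangle
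\]
is equal to $D+o(1)$.

Now we use the functional equation $\zeta(w)=\chi(w)\zeta(1-w)$, in the form
\[
\zeta(s-\delta)=\chi(s-\delta)\,\overline{\zeta(s+\delta)}.
\]
By Stirling's formula $|\chi(s-\delta)|=e^a+o(1)$ on $J$. Therefore
\begin{equation}\label{E:modulus}
|N(s)|=(e^a+o(1))\,|M_-(s)|,
\end{equation}
and by Lemma \ref{L:mean} and \eqref{E:squarefree},
\[
\langle|N|^2\rangle\sim e^{2a}\sum_{n\le X}\frac{\mu(n)^2}{n^{1-2\delta}}\sim e^{4a}D=D/c.
\]
The functional equation also gives $N(s)\overline{F(s)}=\chi(s-\delta)M_-(s)F(s)$. The right side continues holomorphically to $\sigma=2$, where it is $O(t^{-1})$. Moving the line of integration we get $\langle N\overline F\rangle=o(1)$.

Collecting these values,
\[
(1-c)\langle Y\overline F\rangle=D+o(1),\qquad
(1-c)^2\langle|Y|^2\rangle=D-2cD+cD+o(L).\qedhere
\]
\end{proof}

\begin{theorem}\label{T:ineq}
For every fixed $a>0$,
\begin{equation}\label{E:defect}
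I(a,T)=\frac{1}{1+e^{-2a}}\cdot\frac{3}{\pi^2}\,\frac La+\langle|F-Y|^2\rangle+o(L).
\end{equation}
In particular \eqref{E:main} holds, and $I\gg L$.
\end{theorem}

\begin{proof}
Expand $\langle|F-Y|^2\rangle$ and apply Proposition \ref{P:products}.
\end{proof}

\begin{remark}
The inequality \eqref{E:main} also holds for the plain mean over $[T,2T]$. To see this, take $J=[T,2T]$. For $W$ take the indicator function of $[T+T/L,\,2T-T/L]$ convolved with a Gaussian density of standard deviation $T/L^2$. For $|\Im t|\le2XL^2$ this entire function is bounded, and it is negligible when $\Re t$ is an end of $J$. So the proofs of Lemma \ref{L:mean} and Proposition \ref{P:products} apply. It remains to note that $W\le1$ on $J$ and $\mathcal W\sim T$.
\end{remark}

\begin{remark}
The constant has a simple meaning, since
\[
\frac{1}{2a(1+e^{-2a})}=\sum_{k\ge0}\int_{2k}^{2k+1}e^{-2a\alpha}\,d\alpha.
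\]
Thus $I_0$ is what the diagonal terms would give if all the integers with $T^{2k+1}<n<T^{2k+2}$ were left out. The same pattern occurs for a polynomial $f$ whose zeros are $n$ of the $2n$-th roots of unity. Then $fg=1-z^{2n}$ for a polynomial $g$ of degree $n$, and
\[
1/f=g+z^{2n}g+z^{4n}g+\cdots.
\]
We will find that in the case of equality $\zeta$ and $M$ behave locally like $f$ and $g$.
\end{remark}

\section{The functions $f_t(z)$ and $g_t(z)$.}\label{S:local}

We regard $t\in J$ as a random point, with the probability
\[
\PP(E)=\langle\mathbf 1_E\,|F|^2\rangle/I,
\]
and denote the corresponding expectation by $\EE$. Both depend on $a$ and $T$. Define
\[
f_t(z)=\frac{\zeta(s+z/L)}{\zeta(s+\delta)},\qquad
g_t(z)=\zeta(s+\delta)\,M(s+z/L).
\]
Then $f_t(a)=1$ and $V(s+z/L)=1-f_t(z)g_t(z)$. A zero $\half+i\gamma$ of $\zeta$ gives the zero $iy_\gamma$ of $f_t$, where $y_\gamma=(\gamma-t)L$. On this scale half the mean spacing is $\pi$. We write $x_-=\max(-x,0)$.

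\begin{lemma}\label{L:moments}
Uniformly for $|z|\le L^{1/4}$ we have
\begin{align}
\bigl\langle|M(s+z/L)|^2\bigr\rangle&\ll\frac{L\,e^{2x_-}}{1+|x|},\qquad
\EE\,|g_t(z)|^2\ll\frac{e^{2x_-}}{1+|x|},\label{E:gmoment}\\
\EE\,|1/f_t(z)-g_t(z)|^2&\ll e^{-2x}\qquad(x\ge a).\label{E:tailmoment}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{L:mean} the first mean is $\ll\sum_{n\le X}n^{-1-2x/L}$. Since $I\gg L$, this gives both bounds in \eqref{E:gmoment}.

Let $K(w)=X^{w-1/2}\bigl(1/\zeta(w)-M(w)\bigr)$. It is holomorphic and $O((T+|u|)^C)$ in the whole half-plane $\sigma\ge\frac12+\delta$. This follows from \eqref{E:crude} for $\sigma\le2$, and from the Dirichlet series for $\sigma\ge2$. Fix an integer $k\ge2C$. We have $\langle|K(s+\delta)|^2\rangle\ll I$. Using \eqref{E:shift} for $|u|\le\sqrt T$, and the pointwise bound otherwise, we get
\begin{equation}\label{E:Kshift}
\bigl\langle|K(s+\delta+iu)|^2\bigr\rangle\ll I\,(1+|u|)^{2k}
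\end{equation}
for all real $u$.

The function $K(w)(1+w-s)^{-k}$ is bounded in the half-plane. So for $x>a$ Poisson's formula gives
\[
|K(s+z/L)|^2\ll\int_{-\infty}^{\infty}\frac{|K(s+\delta+iu)|^2}{(1+|u|)^{2k}}\,P(u)\,du,
\]
where $P$ is a probability density that does not depend on $t$. By \eqref{E:Kshift} the mean of the left side is $O(I)$. The same is true for $x=a$, directly from \eqref{E:Kshift}. Finally $X^{-x/L}\ll e^{-x}$ in our range, and \eqref{E:tailmoment} follows.
\end{proof}

We gather these bounds in one random variable,
\begin{align*}
B(t)={}&\int_{-1}^1\frac{dy}{|f_t(a+iy)|^2}
+\sum_{1\le4^k\le L^{1/4}}2^k\Bigl(|g_t(4^k)|^2+\bigl|e^{-4^k}g_t(-4^k)\bigr|^2\Bigr)\\
&+\iint_{|z|\le L^{1/4}}
\Bigl(e^{-2x_-}|g_t(z)|^2+\mathbf 1_{x\ge a}\,e^{2x}\,|1/f_t(z)-g_t(z)|^2\Bigr)\frac{dx\,dy}{(1+|z|)^3}.
\end{align*}
By Lemma \ref{L:moments},
\begin{equation}\label{E:B}
\EE\,B\ll1.
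\end{equation}
Let $n(t)$ be the number of zeros with $|y_\gamma|\le2a+1$, counted with multiplicity.

We will also use Riemann's function $\xi$, and put $p_t(z)=L^{-1}(\xi'/\xi)(s+z/L)$. By the RH and Hadamard's product,
\begin{equation}\label{E:poisson}
\Re p_t(z)=\sum_\gamma\frac{x}{x^2+(y-y_\gamma)^2},
\end{equation}
where $\gamma$ runs over the ordinates of both signs. In particular $|\xi(s+z/L)|$, which is even in $x$, increases with $|x|$. By Stirling's formula,
\begin{equation}\label{E:stirling}
\frac{\xi'}{\xi}(w)=\frac{\zeta'}{\zeta}(w)+\frac L2+o(L)
\end{equation}
when $w$ is at a bounded distance from a point $s$ with $t\in J$.

\begin{proposition}\label{P:limits}
Let $T\to\infty$ through a sequence, and let $t=t(T)\in J$ be such that $B(t)$ and $n(t)$ remain bounded. Then along a subsequence $f_t$ and $g_t$ converge, uniformly on compact sets, to entire functions $f$ and $g$ with the following properties.
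\begin{itemize}
\item[(a)] The zeros of $f$, with their multiplicities, are the limits of the points $iy_\gamma$. The modulus $|e^{z/2}f(z)|$ is even in $x$, and non-decreasing for $x\ge0$.
\item[(b)] We have $g(z)\ll(1+|z|)^2e^{x_-}$ for all $z$, and $1/f(z)-g(z)\ll(1+|z|)^2e^{-x}$ for $x\ge a+1$.
\item[(c)] The numbers $1/f(4^k)$ and $e^{-4^k}g(-4^k)$ tend to $0$ as $k\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{E:stirling}, uniformly for bounded $z$,
\begin{equation}\label{E:xi}
\frac{\xi(s+z/L)}{\xi(s+\delta)}=e^{(z-a)/2+o(1)}f_t(z).
\end{equation}
Let $e^{-\phi(y)}$ be the modulus of the left side at $z=a+iy$. Then $\phi(0)=0$, $\phi'(0)=\Im p_t(a)$, and
\begin{equation}\label{E:convex}
\phi''(y)=\sum_\gamma\frac{(y-y_\gamma)^2-a^2}{(a^2+(y-y_\gamma)^2)^2}.
\end{equation}
Suppose $|y|\le1$. The $n(t)$ terms with $|y_\gamma|\le2a+1$ are each at least $-a^{-2}$. The others are positive and $\gg a/(a^2+y_\gamma^2)$. By \eqref{E:poisson} there is therefore a constant $c_1>0$ such that
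\[
\phi(y)\ge y\Im p_t(a)+c_1y^2\Re p_t(a)-O(1)\qquad(|y|\le1).
\]
But $\int_{-1}^1e^{2\phi(y)}dy\ll B(t)$ is bounded. Looking at the half of the interval where $y\Im p_t(a)\ge0$, we see that both $\Im p_t(a)$ and $\Re p_t(a)$ are bounded.

Since $p_t$ has positive real part for $x>0$, it follows that $p_t$ is bounded on compact subsets of that half-plane. Hence so is the left side of \eqref{E:xi}. Its modulus is even in $x$ and increases with $|x|$, so it is bounded on compact subsets of $\C$. A subsequence of $f_t$ therefore converges to an entire function $f$ with $f(a)=1$. Now (a) follows from \eqref{E:xi} and Hurwitz's theorem.

Apply the mean value inequality on discs of radius $1$ to the double integral in $B(t)$. This gives the bounds (b) for $f_t$ and $g_t$ when $|z|\le L^{1/4}-1$. So $g_t$ converges along a further subsequence, and (b) holds in the limit. The sum in $B(t)$ shows that $g(4^k)$ and $e^{-4^k}g(-4^k)$ are $O(2^{-k/2})$. Together with (b) this proves (c).
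\end{proof}

\section{The case of equality.}\label{S:equality}

In this section $T\to\infty$ through any given sequence. For $K,\varepsilon>0$ let $E(K,\varepsilon)$ be the set of $t\in J$ for which there are indices $j\ne k$ with
\[
|\gamma_j-t|\le\frac KL,\qquad|\gamma_k-t|\le\frac KL,\qquad
\min_{m\in\Z\smallsetminus\{0\}}\Bigl|(\gamma_j-\gamma_k)\frac{L}{2\pi}-\frac m2\Bigr|>\varepsilon.
\]

\begin{hypothesis}
For all $K$ and $\varepsilon$ we have $\PP(E(K,\varepsilon))\to0$.
\end{hypothesis}

This holds, for every $a$, if the normalized gaps between consecutive zeros are within $o(1)$ of positive multiples of $\frac12$. Indeed $E(K,\varepsilon)$ is then empty for large $T$.

It is convenient to name a third property, which links the hypothesis to the mean value.

\begin{definition}\label{D:factor}
We say that \emph{the local factorization holds} if the following is true. Given any measurable sets $E_T\subset J$ with $\limsup\PP(E_T)>0$, there are a subsequence and points $t\in E_T$ for which $f_t$ and $g_t$ converge, uniformly on compact sets, to entire functions satisfying
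\begin{equation}\label{E:factor}
f(z)g(z)=1-\lambda e^{-2z}
\end{equation}
with a constant $\lambda$.
\end{definition}

\begin{theorem}\label{T:equality}
For every fixed $a>0$ the following are equivalent.
\begin{itemize}
\item[(i)] $\displaystyle I(a,T)\sim\frac{1}{1+e^{-2a}}\cdot\frac{3}{\pi^2}\,\frac La$.
\item[(ii)] Hypothesis $\mathrm{AH}(a)$ holds.
\item[(iii)] The local factorization holds.
\end{itemize}
\end{theorem}

When proving (iii) we will choose the points $t$ as follows. Pass to a subsequence on which $\PP(E_T)\ge\eta>0$. By \eqref{E:B} and Markov's inequality we may require $B(t)\ll1/\eta$. We may also avoid a fixed number of other sets of sufficiently small probability. In particular, if a non-negative random variable has expectation $o(1)$, we may require its value at $t$ to tend to $0$.

\begin{proof}[Proof that {\rm(iii)} implies {\rm(ii)}]
By \eqref{E:factor} the zeros of $f$ are simple, and their differences lie in $\pi i\Z$. By Hurwitz's theorem such an $f$ cannot be a limit of functions $f_t$ with $t\in E(K,\varepsilon)$.
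\end{proof}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)}]
Let $U(t)=V(s+\delta)-c\,V(s-\delta)$. Along points as in Definition \ref{D:factor},
\[
U(t)\to\lambda e^{-2a}-e^{-4a}\lambda e^{2a}=0.
\]
Hence $\PP(|U|>\eta)\to0$ for every $\eta>0$. By \eqref{E:difference} and \eqref{E:defect} we have $\EE\,|U|^2\ll1$, and so $\EE\,U\to0$. On the other hand, Proposition \ref{P:products} and \eqref{E:difference} give
\[
I-I_0+o(L)=\langle(F-Y)\overline F\rangle=\frac{I\cdot\EE\,U}{1-c}.
\]
Therefore $I\sim I_0$.
\end{proof}

\begin{proof}[Proof that {\rm(i)} implies {\rm(iii)}]
By \eqref{E:defect} we now have $\langle|F-Y|^2\rangle=o(L)$.

First we control $n(t)$. By \eqref{E:poisson} and \eqref{E:stirling},
\[
n(t)\ll\Re p_t(a)=\frac12+\frac1L\Re\frac{\zeta'}{\zeta}(s+\delta)+o(1).
\]
Apply Lemma \ref{L:mean} with $R(w)=M(w\pm\delta)$ and $A(w)=R(w)\,\zeta'(w+\delta)/\zeta(w+\delta)$. The coefficients of $A$ are $O(L)$ for $n\le X$, and we obtain $\langle n(t)|M(s\pm\delta)|^2\rangle\ll L$. By \eqref{E:modulus} it follows that $\langle n(t)|Y|^2\rangle\ll L$. Since $|F|^2\le2|Y|^2+2|F-Y|^2$, we get for every $K>0$
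\[
\PP(n(t)>K)\ll1/K+o(1).
\]

Next, \eqref{E:difference} and \eqref{E:shift} show that
\[
\EE\int_{-1}^1
\frac{\bigl|V(s+\frac{a+iy}{L})-c\,V(s+\frac{-a+iy}{L})\bigr|^2}{|f_t(a+iy)|^2}\,dy=o(1).
\]
So we can choose $t\in E_T$ such that $B(t)$ and $n(t)$ are bounded and this integral tends to $0$. Take limits $f$ and $g$ by Proposition \ref{P:limits}, and put $v=1-fg$. Then $v(a+iy)=e^{-4a}v(-a+iy)$ for $|y|\le1$. By analytic continuation $e^{2z}v(z)$ has the real period $2a$.

Let $\lambda$ be the value of $e^{2z}v(z)$ at $z=a+2$. The function
\[
\frac{v(z)-\lambda e^{-2z}}{z^2f(z)}
=\frac{1}{z^2}\Bigl(\frac{1-\lambda e^{-2z}}{f(z)}-g(z)\Bigr)
\]
is bounded for $x\ge a+1$, by Proposition \ref{P:limits}(b). It vanishes at $a+2+2ak$ for all integers $k\ge0$. These points do not satisfy Blaschke's condition in that half-plane. So the function is identically zero, and this is \eqref{E:factor}.
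\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(iii)}]
There are $K_T\to\infty$ and $\varepsilon_T\to0$ such that $\PP(E(K_T,\varepsilon_T))\to0$. Choose $t\in E_T$ outside these sets, with $B(t)$ bounded. Then $n(t)$ is bounded too, and we may take limits by Proposition \ref{P:limits}. The zeros of $f$ are simple and lie in a progression $iy_0+\pi i\Z$ with $y_0$ real. Hence, with $\lambda=e^{2iy_0}$, the function
\[
H(z)=\frac{1-\lambda e^{-2z}}{f(z)}
\]
is entire. We have to show that $H=g$.

The modulus
\begin{equation}\label{E:even}
|e^{z/2}H(z)|=\frac{2\,|\sinh(z-iy_0)|}{|e^{z/2}f(z)|}
\end{equation}
is even in $x$. For $x>0$ the harmonic function $\frac{\partial}{\partial x}\log|e^{z/2}f(z)|$ is non-negative. It vanishes on the imaginary axis except at the zeros of $f$. By Herglotz's theorem it is equal to
\[
c_0x+\sum_{f(ib)=0}\frac{x}{x^2+(y-b)^2}
\]
for some $c_0\ge0$. The same sum taken over all $b\in y_0+\pi\Z$ is $\Re\coth(z-iy_0)$. Therefore
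\[
\frac{\partial}{\partial x}\log|e^{z/2}H(z)|\ge-c_0x\qquad(x>0).
\]
It follows that $H(x+iy)\ll|H(a+1+iy)|$ for $0\le x\le a+1$. Combining this with Proposition \ref{P:limits}(b) and the symmetry of \eqref{E:even}, we find that in the whole plane
\[
H(z)\ll(1+|z|)^2e^{x_-}.
\]

Now consider the entire function $e^z(H(z)-g(z))$. For $x\le a+1$ it is $O((1+|z|)^2)$, by the bounds for $H$ and $g$. For $x\ge a+1$ it equals $e^z(1/f-g)-\lambda e^{-z}/f$, and satisfies the same bound. So it is a polynomial. At $z=-4^k$ the symmetry gives
\[
|e^zH(z)|=|H(4^k)|\le2/|f(4^k)|.
\]
By Proposition \ref{P:limits}(c) the polynomial tends to $0$ along these points. Hence it is zero, and $H=g$.
\end{proof}

\begin{corollary}
If equality holds in \eqref{E:main} for one value $a$ along a sequence of $T$, then along the same sequence it holds for every $b>a$.
\end{corollary}

\begin{proof}
By \eqref{E:poisson} and \eqref{E:stirling} we have $|\zeta(s+b/L)|\gg|\zeta(s+a/L)|$. Also $I(b,T)\gg L\gg I(a,T)$. So the probability belonging to $b$ is at most a constant times the one belonging to $a$, and $\mathrm{AH}(a)$ implies $\mathrm{AH}(b)$.
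\end{proof}

\section{Connection with the gaps between the zeros.}\label{S:gaps}

In the next theorem we assume only a lower bound for the gaps. Their arithmetic structure is part of the conclusion.

\begin{theorem}\label{T:gaps}
Suppose that $\Delta\ge\frac12$. Then for every $a>0$ the three statements of Theorem \ref{T:equality} hold as $T\to\infty$. In particular \eqref{E:conj} is false for every $a$.
\end{theorem}

\begin{proof}
We prove (iii). Choose $h=h(T)$, with $hL\to\pi$, smaller than all the gaps between ordinates in the interval $[\frac12\min J,\,2\max J]$. Put
\[
\zeta_1(w)=\zeta(w-ih/2),\qquad\zeta_2(w)=\zeta(w+ih/2),
\]
and define $M_1$, $M_2$, $V_1$, $V_2$ in the same way.

Let $\frac12<\sigma\le2$ and $u\in J$. We have
\[
\arg\frac{\xi(w+ih/2)}{\xi(w-ih/2)}=\int_{-h/2}^{h/2}\Re\frac{\xi'}{\xi}(w+ir)\,dr.
\]
This is the sum of the angles subtended at $w$ by the segments of the critical line of length $h$ centered at the zeros. The segments belonging to our interval are disjoint, so they contribute at most $\pi$. The other zeros contribute $o(1)$. The argument therefore lies between $0$ and $\pi+o(1)$. By \eqref{E:stirling}, passing from $\xi$ to $\zeta$ subtracts $\pi/2+o(1)$. So $|\arg(\zeta_2/\zeta_1)|\le\pi/2+o(1)$, and
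\[
S=\frac{\zeta_1-\zeta_2}{\zeta_1+\zeta_2}\qquad\text{satisfies}\qquad|S|\le1+o(1).
\]
Being meromorphic and bounded, $S$ is regular and satisfies this bound on the critical line too. On $\sigma=2$ it has an absolutely convergent Dirichlet series, because $\zeta(2)<2$.

Consider
\[
G=S\,(M_1+M_2)-(M_2-M_1)=\frac{2(V_2-V_1)}{\zeta_1+\zeta_2}.
\]
Its Dirichlet series has no terms with $n\le X$. So by Lemma \ref{L:mean} the mean $\langle G\,\overline{(M_2-M_1)}\rangle$ is negligible, and
\begin{align*}
\langle|G|^2\rangle
&=\langle|S|^2|M_1+M_2|^2\rangle-\langle|M_2-M_1|^2\rangle+o(1)\\
&\le4\sum_{n\le X}\frac{\mu(n)^2}{n}\cos(h\log n)+o(L)
=\frac{24}{\pi^2}L\int_0^1\cos\pi\alpha\,d\alpha+o(L)=o(L).
\end{align*}
By \eqref{E:shift} and $I\gg L$ it follows that
\[
\EE\int_{-1}^1
\frac{|V_2(s+iy/L)-V_1(s+iy/L)|^2}{|f_t(iy-ihL/2)+f_t(iy+ihL/2)|^2}\,dy=o(1).
\]
Here $n(t)$ is bounded for all $t$. Choose $t\in E_T$ such that $B(t)$ is bounded and the last integral tends to $0$, and take limits by Proposition \ref{P:limits}. The denominators stay bounded, so the function $v=1-fg$ has the period $\pi i$. Thus
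\[
v(z)=\sum_{k\in\Z}v_ke^{2kz}.
\]

It remains to bound $v$ in the strip $|y|\le\pi$. By the separation of the zeros and \eqref{E:poisson}, we have $\Re p_t(z)\le1+2/x+o(1)$ for $z$ in a compact subset of $x>0$. Integrating in $x$, and using the symmetry, we get in the strip
\[
e^{z/2}f(z)\ll(1+|x|)^2e^{|x|}.
\]
Proposition \ref{P:limits}(b) now gives
\[
v=f\cdot(1/f-g)\ll x^4e^{-x/2}\quad(x\to+\infty),\qquad
v=1-fg\ll x^4e^{5|x|/2}\quad(x\to-\infty).
\]
The first bound shows that $v_k=0$ for $k\ge0$, and the second that $v_k=0$ for $k\le-2$. This is \eqref{E:factor}.
\end{proof}

\section{The values of $\zeta'(s)$ at the zeros of $\zeta(s)$.}\label{S:discrete}

If $\Delta>0$ there are only finitely many multiple zeros. We leave them out of the sums below.

\begin{theorem}\label{T:discrete}
Suppose that $\Delta\ge\frac12$. Then
\[
\sum_{0<\gamma\le T}\frac{1}{|\zeta'(\rho)|^2}\sim\frac{3}{2\pi^3}\,T.
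\]
\end{theorem}

\begin{proof}
Take $a=1$. By Theorem \ref{T:gaps} the local factorization holds and $I\ll L$.

We begin with a pointwise bound. Let $t=\gamma\in J$ be an ordinate. By the separation of the zeros and \eqref{E:poisson}, we have $\Re p_t(x)=1/x+O(1)$ for $0<x\le1$. Integrating, we get $|\zeta(\rho+\delta)|\ll|\zeta'(\rho)|/L$. Moreover \eqref{E:convex} gives $\phi''\ge-C$ on $[-1,1]$, so that $\int_{-1}^1e^{2\phi(y)}dy\gg1$. Hence
\begin{equation}\label{E:pointwise}
\frac{1}{|\zeta'(\rho)|^2}\ll\frac{|F(\rho)|^2}{L^2}
\ll\frac1L\int_{\gamma-1/L}^{\gamma+1/L}|F(\half+iu)|^2\,du.
\end{equation}
In particular, taking $T=\gamma$ and using \eqref{E:crude}, we have $1/\zeta'(\rho)\ll\gamma^C$.

Next we integrate $M(1-w)\,W(-i(w-\half))/\zeta(w)$ around a rectangle with vertical sides on $\sigma=-1$ and $\sigma=2$. We place the horizontal sides within distance $1$ of the ends of $J$, at heights where $1/\zeta\ll T$. Such heights exist on the RH \cite[Theorem 14.16]{T}, and these sides contribute a negligible amount. On the left side $1/\zeta(w)\ll u^{-3/2}$ and $M(1-w)\ll1$. The right side is evaluated as in the proof of Lemma \ref{L:mean}. The result is
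\[
\sum_{\gamma\in J}W(\gamma)\frac{\overline{M(\rho)}}{\zeta'(\rho)}
=\frac{\mathcal W}{2\pi}\sum_{n\le X}\frac{\mu(n)^2}{n}+O(1)\sim\frac{3}{\pi^3}\,\mathcal WL.
\]
With $Q_\gamma=\zeta'(\rho)M(\rho)/(2L)$ this reads
\begin{equation}\label{E:first}
\sum_{\gamma\in J}\frac{W(\gamma)\,\overline{Q_\gamma}}{|\zeta'(\rho)|^2}\sim\frac{3}{2\pi^3}\,\mathcal W.
\end{equation}

Fix a small $\eta>0$, and call $\gamma\in J$ \emph{bad} if $|Q_\gamma-1|>\eta$. Let $E_T$ be the set of $t\in J$ within $1/L$ of a bad ordinate. We have $2Q_\gamma=(f_tg_t)'(iy_\gamma)$, whereas the derivative of $1-\lambda e^{-2z}$ is equal to $2$ at each of its zeros. So the local factorization implies $\PP(E_T)\to0$. By \eqref{E:pointwise},
\begin{equation}\label{E:bad}
\sum_{\gamma\text{ bad}}\frac{W(\gamma)}{|\zeta'(\rho)|^2}
\ll\frac{\mathcal W\,I}{L}\,\PP(E_T)+1=o(T).
\end{equation}
The discs of radius $1/L$ around the zeros with $\gamma\in J$ are disjoint. The mean value inequality on these discs, with \eqref{E:gmoment}, gives
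\[
\sum_{\gamma\in J}\frac{W(\gamma)|Q_\gamma|^2}{|\zeta'(\rho)|^2}
=\frac{1}{4L^2}\sum_{\gamma\in J}W(\gamma)|M(\rho)|^2\ll T.
\]
By Cauchy's inequality and \eqref{E:bad}, the bad ordinates contribute $o(T)$ to \eqref{E:first}. For the others $|Q_\gamma-1|\le\eta$, and $\eta$ is arbitrary. The ordinates outside $J$ contribute a negligible amount, since $1/\zeta'(\rho)\ll\gamma^C$. We conclude that
\[
\sum_{\gamma>0}\frac{e^{-\log^2(\gamma/T)}}{|\zeta'(\rho)|^2}
\sim\frac{3}{2\pi^3}\int_0^\infty e^{-\log^2(t/T)}\,dt\qquad(T\to\infty).
\]
The terms are non-negative, and the Mellin transform of $e^{-\log^2x}$ has no zeros. So Wiener's Tauberian theorem allows us to replace the weight by the indicator function of $(0,T]$.
\end{proof}

\begin{corollary}
Each of the following statements implies $\Delta<\frac12$:
\begin{itemize}
\item[(a)] for some $a>0$, $\displaystyle\ \limsup_{T\to\infty}\frac{I(a,T)}{\log T}>\frac{3}{\pi^2a\,(1+e^{-2a})}$;
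\item[(b)] $\displaystyle\limsup_{T\to\infty}\frac1T\sum_{\substack{0<\gamma\le T\\ \zeta'(\rho)\ne0}}\frac{1}{|\zeta'(\rho)|^2}>\frac{3}{2\pi^3}$.
\end{itemize}
\end{corollary}

\begin{proof}
If $\Delta\ge\frac12$, then (a) contradicts Theorem \ref{T:gaps} and (b) contradicts Theorem \ref{T:discrete}.
\end{proof}

\end{document}
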